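\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\cpct}{Cap}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bt}{\widetilde{\mathcal{B}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Reference measures for Markovian bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

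\begin{abstract}
We determine the measures with respect to which a Markovian bilinear form on a vector space of bounded functions is closable. The form is closable in $L_2(m)$ if and only if it is sup-norm-closable and $m$ dominates its energy functionals along sequences of bounded energy. This turns a sufficient condition of Hinz into a characterization and removes his assumptions on the domain. The same characterization holds for traces on arbitrary $C^\ast$-algebras. We then prove a Daniell--Stone theorem for energies: a Markovian form on bounded continuous functions on a Souslin space is closable for some probability measure if and only if it is closable under bounded pointwise convergence. Counterexamples show that none of the three hypotheses of this theorem can be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article deals with the passage from an energy to a Dirichlet form. We are given a vector space $\D$ of bounded real functions on a nonempty set $X$ and a nonnegative symmetric bilinear form $\E$ on $\D$ that does not increase under truncation. We ask for which measures $m$ on $X$ the form is closable in $L_2(X,m)$, and whether there is any such measure. For an example, let $X$ be a dense subset of $[0,1]^n$, let $\D$ consist of the restrictions to $X$ of the Lipschitz functions on the cube, and let
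\begin{equation}\label{E:classical}
\E(f,g)=\int_{[0,1]^n}\nabla f\cdot\nabla g\:dx.
\end{equation}
Suppose that $X$ is the set of rational points. For $n=1$ every finite measure that charges all points makes the form closable, while for $n=2$ no measure does. In both cases the form is closable with respect to the supremum norm, and in neither case do the energy measures $2|\nabla f|^2dx$ live on $X$.

On locally compact separable metric spaces both questions have been studied in depth. For forms on continuous functions Mokobodzki \cite{Mo95} showed that a suitable finite measure exists exactly when the form is lower semicontinuous in the supremum norm. For cores of irreducible or transient regular Dirichlet forms the suitable measures were described in terms of quasi-supports by Fukushima, Sato and Taniguchi \cite{FST}, see also \cite{FLJ}.

For a general set $X$, Hinz \cite{H14} considered the functionals
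\[L_f(h)=2\E(fh,f)-\E(f^2,h).\]
His main result, \cite[Theorem 2.2]{H14}, states that a sup-norm-closable form is closable in $L_2(X,m)$ if $m$ is a finite \emph{energy dominant} measure, that is, if all $L_f$ have densities with respect to $m$. It assumes that $\D$ is an algebra which contains a strictly positive function and is stable under $C^1$-functions of two variables (or under bounded quotients), and that all normal contractions operate. If there is no energy dominant measure, as in the example above, then \cite{H14} and the later paper \cite{HT15} obtain a Dirichlet form on the Gelfand spectrum rather than on $X$, under separability assumptions. Schmidt \cite{Sch17} developed a theory of energy forms that needs no topology but starts from a given class of null sets. In the noncommutative theory, \cite{AHK, CS03, DL92}, a trace is fixed from the outset, and closability for the $C^\ast$-norm appears as a consequence of $L_2$-closability, \cite{C06}. The hope that a measure-free approach could be useful there is expressed in the introduction of \cite{H14}.

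Our first result, Theorem \ref{T:clos}, gives a necessary and sufficient condition on $m$: energy dominance has to be tested only along sequences of bounded energy. The space $\D$ need not be an algebra or a lattice, and only an approximate unit contraction has to operate. Theorem \ref{T:Cstar} extends this to traces on $C^\ast$-algebras. Our second result, Theorem \ref{T:Daniell}, does not assume that any measure is given. It shows that for continuous functions on a Souslin space, for instance on a Polish space, a reference measure on $X$ itself exists exactly when $\E$ satisfies the analogue of Daniell's continuity condition. Unlike the classical Daniell--Stone theorem, this statement is false on arbitrary sets. It fails even for (\ref{E:classical}) on a subset of the square, Theorem \ref{T:sharp}.

In \cite{H14} the positivity of $L_f$ is derived from the representation theorems of Allain \cite{Allain} and Andersson \cite{And75} in two variables, which are not available for noncommuting elements. We derive it from the single inequality $\E(q,q^{-1})\leq 0$ by a contour integral. Several other ingredients are borrowed. The slicing of a function along its levels is taken from \cite{Allain} and \cite[Section 4]{H14}. The truncation that turns an $L_2$-null sequence into a uniformly null sequence is due to Hinz and Teplyaev, \cite{HT12, H14}. The proof of Theorem \ref{T:Daniell} passes to a compactification as in \cite{H14, HT15} and returns to $X$ by Choquet's theorem, with a choice of measure guided by \cite{FST}.

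Section \ref{S:main} contains the definitions and statements. In Section \ref{S:contr} we study closures, and in Section \ref{S:pos} the functionals $L_f$. The characterization of reference measures is proved in Section \ref{S:clos} and their existence in Section \ref{S:Daniell}. The counterexamples are given in Section \ref{S:examples}.

\section{Definitions and main results}\label{S:main}

Let $\D$ be a vector space of bounded real functions on $X$, let $\|\cdot\|$ be the supremum norm, and let $\sigma(\D)$ be the $\sigma$-algebra generated by $\D$. By a \emph{form} $(\E,\D)$ we mean a nonnegative definite symmetric bilinear form, and we write $\E(f)=\E(f,f)$. A \emph{normal contraction} is a $1$-Lipschitz function $F:\R\to\R$ with $F(0)=0$. For $\alpha>0$ put $T_\alpha(s)=s^+\wedge\alpha$.

\begin{definition}\label{D:Markov}
A form $(\E,\D)$ is \emph{Markovian} if for every $f\in\D$ there are normal contractions $F_k$, converging pointwise to $T_1$, such that $F_k(f)\in\D$ and $\E(F_k(f))\leq\E(f)$. If one can always take $F_k=T_1$, we say that \emph{the unit contraction operates}.
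\end{definition}

This includes the Markov property of \cite[Section 1.1]{FOT}, and it allows domains of smooth functions or of polynomials.

\begin{definition}
A form is \emph{closable} with respect to a mode of convergence if $\E(f_n)\to0$ for every $\E$-Cauchy sequence $(f_n)_n\subset\D$ that tends to zero in this mode. It is \emph{sup-norm-closable} if this holds for uniform convergence, and \emph{pointwise closable} if it holds for pointwise convergence of uniformly bounded sequences.
\end{definition}

We shall see in Section \ref{S:contr} that the domain of the sup-norm closure of a sup-norm-closable Markovian form is an algebra. For such a form
\begin{equation}\label{E:L}
L_f(h):=2\E(fh,f)-\E(f^2,h),\qquad f,h\in\D,
\end{equation}
is therefore well defined.

\begin{definition}\label{D:dom}
Let $(\E,\D)$ be Markovian and sup-norm-closable, and let $m$ be a $\sigma$-finite measure on $\sigma(\D)$ with $\D\subset L_2(X,m)$. We call $m$ \emph{energy dominant} if for every $f\in\D$ there is $\gamma_f\in L_1(X,m)$ with $L_f(h)=\int h\gamma_f\,dm$ for all $h\in\D$. We call $m$ \emph{weakly energy dominant} if $L_f(h_n)\to0$ for every $f\in\D$ and every sequence $(h_n)_n\subset\D$ with
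\begin{equation}\label{E:test}
\sup_n\|h_n\|<\infty,\qquad \sup_n\E(h_n)<\infty,\qquad \lim_n\|h_n\|_2=0.
\end{equation}
\end{definition}

Energy dominance implies weak energy dominance by dominated convergence. The converse is far from true. For (\ref{E:classical}) with $n=1$ every finite measure with dense support is weakly energy dominant, because by the Arzel\`a--Ascoli theorem (\ref{E:test}) forces $\|h_n\|\to0$.

Given $m$, let $X_0$ be the $m$-essential union of the sets $\{f\neq0\}$, $f\in\D$. If $\D$ contains a strictly positive function, then $X_0=X$.

\begin{theorem}\label{T:clos}
Let $(\E,\D)$ be a Markovian form and $m$ a $\sigma$-finite measure on $\sigma(\D)$ with $\D\subset L_2(X,m)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $(\E,\D)$ is closable in $L_2(X,m)$.
\item[(ii)] $(\E,\D)$ is sup-norm-closable and $m$ is weakly energy dominant.
\end{enumerate}
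In this case the closure is a Dirichlet form on $L_2(X_0,m)$. It admits a carr\'e du champ if and only if $m$ is energy dominant.
\end{theorem}

The finite energy dominant measures of \cite{H14} are energy dominant in our sense, \cite[Corollary 7.1]{H14}. Hence Theorem \ref{T:clos} contains \cite[Theorem 2.2]{H14}. The necessity of sup-norm-closability is known from \cite[Theorem 2.1]{H14}.

We turn to the existence of $m$. A \emph{Souslin space} is a Hausdorff space that is a continuous image of a Polish space.

\begin{theorem}\label{T:Daniell}
Let $X$ be a Souslin space and $(\E,\D)$ a Markovian form with $\D\subset C_b(X)$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a Borel probability measure $m$ on $X$ such that $(\E,\D)$ is closable in $L_2(X,m)$.
\item[(ii)] $(\E,\D)$ is pointwise closable.
\end{enumerate}
If the unit contraction operates, they are also equivalent to
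\begin{enumerate}
\item[(iii)] $\E(f_n)\to0$ for every $\E$-Cauchy sequence $(f_n)_n\subset\D$ that decreases pointwise to zero.
\end{enumerate}
\end{theorem}

\begin{remark}
No separability of the form is assumed, and the $L_f$ need not be countably additive on $X$. If $X$ is locally compact and second countable and $\D\subset C_0(X)$, then bounded pointwise null sequences are weakly null. By Mazur's lemma (ii) is then the same as sup-norm-closability, and we recover Mokobodzki's result for Markovian forms.
\end{remark}

The Souslin property, the continuity and the Markov property are all needed.

\begin{theorem}\label{T:sharp}
In each of the following situations there is a pointwise closable form that is not closable in $L_2(X,m)$ for any finite Borel measure $m$.
\begin{enumerate}
\item[(i)] $X$ is a suitable dense subset of $[0,1]^2$ and the form is (\ref{E:classical}).
\item[(ii)] $X=[0,1]$, $\D$ consists of bounded Borel functions and the unit contraction operates.
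\item[(iii)] $X$ is a suitable Borel subset of the Cantor space and $\D\subset C_b(X)$.
\end{enumerate}
\end{theorem}

Finally, let $\D$ be a real subspace of the self-adjoint part $A_{sa}$ of a $C^\ast$-algebra $A$. Definition \ref{D:Markov} makes sense by functional calculus. Let $\tau:A_+\to[0,\infty]$ be a lower semicontinuous trace and $\|a\|_2=\tau(a^\ast a)^{1/2}$. Let $L_2(\tau)$ be the real Hilbert space obtained from $\{a\in A_{sa}:\|a\|_2<\infty\}$ by separation and completion. In (\ref{E:L}) we replace $fh$ by the Jordan product $f\circ h=\frac12(fh+hf)$, and we define weak energy dominance of $\tau$ by (\ref{E:test}) as before.

\begin{theorem}\label{T:Cstar}
Let $(\E,\D)$ be a Markovian form with $\D\subset A_{sa}$ and $\|f\|_2<\infty$ for all $f\in\D$. Then $(\E,\D)$ is closable in $L_2(\tau)$ if and only if it is closable for the norm of $A$ and $\tau$ is weakly energy dominant. In this case the unit contraction operates on the closure.
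\end{theorem}

No Markov property is required of the matrix amplifications of $\E$. The following consequence applies for instance to Voiculescu's free difference quotients.

\begin{corollary}\label{C:deriv}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $\partial$ be a derivation from a $\ast$-subalgebra of $M$ into a normal Hilbert $M$-bimodule such that $\|\partial(a^\ast)\|=\|\partial a\|$ for all $a$. Then $\partial$ is closable for $\|\cdot\|_2$ if and only if it is closable for the operator norm.
\end{corollary}

\section{Closures and normal contractions}\label{S:contr}

In Sections \ref{S:contr}--\ref{S:clos} we consider a Markovian form in the setting of Theorem \ref{T:Cstar}. The setting of Theorem \ref{T:clos} is the special case where $A$ consists of the bounded $\sigma(\D)$-measurable complex functions and $\tau$ is the integral with respect to $m$.

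We use some standard facts about traces, see \cite{AHK, DL92}; for functions they are obvious. If $a,b\in A_{sa}$ have finite $\|\cdot\|_2$ and $F$ is a normal contraction, then
\begin{equation}\label{E:trace}
\|a\circ b\|_2\leq\|a\|\,\|b\|_2\qquad\text{and}\qquad\|F(a)-F(b)\|_2\leq\|a-b\|_2.
\end{equation}
If normal contractions $F_k$ converge pointwise to $F$, then $F_k(a)\to F(a)$ for both $\|\cdot\|$ and $\|\cdot\|_2$.

Let $H$ be the Hilbert space obtained from $(\D,\E)$ by separation and completion, and let $d:\D\to H$ be the canonical map. Let $V$ be one of the three spaces
\[(A_{sa},\|\cdot\|),\qquad(\{a\in A_{sa}:\|a\|_2<\infty\},\ \|\cdot\|+\|\cdot\|_2),\qquad L_2(\tau).\]
Normal contractions act continuously on each of them. The form is closable in $V$ exactly when the closure of $\{(f,df):f\in\D\}$ in $V\times H$ is a graph. In this case we denote its domain by $\B$, $\B_\tau$ or $\F$, respectively, and continue to write $d$ and $\E(f,g)=\langle df,dg\rangle_H$. If $\B$ or $\F$ exists, then so does $\B_\tau$, and the natural map from $\B_\tau$ to $\B$ or $\F$ preserves $d$. For $\tau=0$ we have $\B_\tau=\B$.

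By \emph{block averages} of a sequence we mean convex combinations of its terms over successive disjoint finite blocks of indices. By Mazur's lemma every weak limit point of a bounded sequence in $H$ is a norm limit of block averages.

\begin{lemma}\label{L:weak}
Suppose that $(\E,\D)$ is closable in $V$, and let $\D_V$ be the domain of the closure.
\begin{enumerate}
\item[(i)] If $f_n\in\D_V$, $f_n\to f$ in $V$ and $\sup_n\E(f_n)<\infty$, then $f\in\D_V$ and $df_n\to df$ weakly. In particular $\E(f)\leq\liminf_n\E(f_n)$.
\item[(ii)] If $f\in\D_V$ and $\alpha>0$, then $T_\alpha(f)\in\D_V$ and $\E(T_\alpha(f))\leq\E(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\xi$ is a weak limit point of $(df_n)_n$, then block averages show that $(f,\xi)$ lies in the closed graph. This proves (i). In (ii) we may take $\alpha=1$ by scaling. For $f\in\D$ apply (i) to the sequence $F_k(f)$ of Definition \ref{D:Markov}. For general $f$ apply (i) to $T_1(f_n)$, where $f_n\in\D$ and $(f_n,df_n)\to(f,df)$.
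\end{proof}

From here to the end of Section \ref{S:pos} we assume that $(\E,\D)$ is closable for the norm of $A$. For $\delta>0$ and $j\in\mathbb{Z}$ put
\begin{equation}\label{E:slices}
\theta_j(s)=\int_0^s\one_{[j\delta,(j+1)\delta]}(t)\,dt.
\end{equation}

\begin{lemma}\label{L:contr}
Let $f\in\B_\tau$ and let $F$ be a normal contraction. Then $F(f)\in\B_\tau$ and $\E(F(f))\leq\E(f)$. If $F$ is nondecreasing, then $\E(f,F(f))\geq0$.
\end{lemma}

\begin{proof}
Let $p,q\in\B_\tau$ be positive and $t>0$. If $pq=0$, then $T_\alpha(p-tq)=p$ for $\alpha>\|p\|$. Hence $\E(p)\leq\E(p-tq)$, and letting $t\to0$ gives $\E(p,q)\leq0$. If $\|p\|\leq\delta$ and $pq=\delta q$, then $T_\delta(p+tq)=p$, and similarly $\E(p,q)\geq0$.

The elements $f_j=\theta_j(f)$ belong to $\B_\tau$ by Lemma \ref{L:weak} (ii). Only finitely many are nonzero, and their sum is $f$. We claim that $\E(f_i,f_j)\geq0$ for all $i,j$. For $i<0\leq j$ use the first observation with $(p,q)=(-f_i,f_j)$. For $0\leq i<j$ use the second with $(f_i,f_j)$, and for $j<i<0$ use it with $(-f_i,-f_j)$.

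Consequently $\E(\sum_jc_jf_j)\leq\E(f)$ if all $|c_j|\leq1$, and $\E(f,\sum_jc_jf_j)\geq0$ if all $c_j\geq0$. This proves the lemma for the piecewise linear interpolation of $F$ at the points of $\delta\mathbb{Z}$. Now let $\delta\to0$ and use Lemma \ref{L:weak} (i).
\end{proof}

In particular $\B_\tau$ and $\B$ are stable under squares, and hence under the Jordan product.

We adjoin a new unit $\one$ to $A$, whether or not $A$ has one. For functions this means adding to $X$ a point at which all members of $A$ vanish. Put $\Bt=\B\oplus\R\one$ and $\E(f+c\one)=\E(f)$. Then $\Bt$ is a Banach space with norm $\|f\|_\B=\|f\|+\E(f)^{1/2}$. Apply Lemma \ref{L:contr} with $\tau=0$ to multiples of $s\mapsto F(s+c)-F(c)$. It shows that for $f\in\Bt$ and any Lipschitz function $F$,
\begin{equation}\label{E:lip}
F(f)\in\Bt\qquad\text{and}\qquad\E(F(f))\leq\lip(F)^2\,\E(f),
\end{equation}
and that $\E(f,F(f))\geq0$ if $F$ is nondecreasing. For positive $p,q\in\Bt$ we obtain
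\begin{align}
\E(q,q^{-1})&\leq0\quad\text{if $q$ is invertible},\label{E:inverse}\\
\E(p,q)&\leq0\quad\text{if }pq=0.\label{E:disjoint}
\end{align}
The first follows with $F(s)=-1/s$ on the spectrum of $q$, and the second follows from $(p-tq)^+=p$ as above. Finally, (\ref{E:lip}) gives $\|f^2\|_\B\leq\|f\|_\B^2$. Polarization and homogeneity yield
\begin{equation}\label{E:product}
\|f\circ g\|_\B\leq2\|f\|_\B\|g\|_\B,\qquad f,g\in\Bt.
\end{equation}
Note that $\Bt$ also contains $fgf=2f\circ(f\circ g)-f^2\circ g$.

\section{Markovian forms and positive linear functionals}\label{S:pos}

For $f,h\in\Bt$ let $L_f(h)=2\E(f\circ h,f)-\E(f^2,h)$. Since $\E(\one)=0$, we have $L_f(\one)=2\E(f)$ and $L_{f+c\one}=L_f$.

\begin{theorem}\label{T:positive}
For every $f\in\Bt$ the functional $L_f$ is positive. Consequently
\begin{equation}\label{E:Lbounds}
|L_f(h)|\leq2\E(f)\|h\|\qquad\text{and}\qquad L_f\leq2L_g+2L_{f-g},\qquad f,g,h\in\Bt.
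\end{equation}
\end{theorem}

\begin{proof}
Extend $\E$ complex bilinearly to the complex Banach space $\B_{\mathbb{C}}=\Bt+i\Bt$, normed by $\|u+iv\|_\B=\|u+iv\|+(\E(u)+\E(v))^{1/2}$. By (\ref{E:product}) there is a constant $C$ such that $w^k\in\B_{\mathbb{C}}$ and $\|w^k\|_\B\leq(C\|w\|_\B)^k$ for all $w\in\B_{\mathbb{C}}$ and $k\geq1$.

Let $h\in\Bt$ be positive. Adding a small multiple of $\one$, we may assume that $h$ is invertible. For $\varepsilon>0$ and $\lambda\in\mathbb{C}$ put
\[z=f+i\varepsilon h^{-1}\qquad\text{and}\qquad q(\lambda)=\lambda^2h-2\lambda\,f\circ h+fhf+\varepsilon^2h^{-1}.\]
Let $\lambda=s-it$ with $s\in\R$ and $t\geq0$. Then $\lambda-z=x-iy$, where $x=s-f$ and where $y=t+\varepsilon h^{-1}$ is positive and invertible. Put $c=y^{-1/2}xy^{-1/2}\in\Bt$. Then $\lambda-z$ is invertible, and by (\ref{E:lip})
\[R(\lambda):=(\lambda-z)^{-1}=y^{-1/2}\,(c+i)(c^2+1)^{-1}\,y^{-1/2}\in\B_{\mathbb{C}}.\]
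The series $R(\lambda')=\sum_{k\geq0}(\lambda-\lambda')^kR(\lambda)^{k+1}$ converges in $\B_{\mathbb{C}}$ for $\lambda'$ near $\lambda$. Hence
\[\Phi_\varepsilon(\lambda):=\E(q(\lambda),R(\lambda))\]
is holomorphic in a neighborhood of the closed lower half plane. For $t=0$ the element $q(s)=xhx+\varepsilon^2h^{-1}$ is positive and invertible, and
\[\im R(s)=y^{-1/2}(c^2+1)^{-1}y^{-1/2}=(xy^{-1}x+y)^{-1}=\varepsilon\,q(s)^{-1}.\]
By (\ref{E:inverse}) we get $\im\Phi_\varepsilon(s)=\varepsilon\,\E(q(s),q(s)^{-1})\leq0$ for all real $s$.

Fix $r>C\|f\|_\B$ and let $\gamma$ be the semicircle $re^{i\vartheta}$, $-\pi\leq\vartheta\leq0$. By Cauchy's theorem
\[\im\int_\gamma\Phi_\varepsilon(\lambda)\,d\lambda=\int_{-r}^r\im\Phi_\varepsilon(s)\,ds\leq0.\]
For small $\varepsilon$ we have $R(\lambda)=\sum_{k\geq0}\lambda^{-k-1}z^k$ on $\gamma$, with convergence in $\B_{\mathbb{C}}$ uniform in $\lambda$ and $\varepsilon$. So as $\varepsilon\to0$ the functions $\Phi_\varepsilon$ converge uniformly on $\gamma$ to
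\[\Phi_0(\lambda)=\sum_{k\geq0}\lambda^{-k-1}\,\E(\lambda^2h-2\lambda\,f\circ h+fhf,\ f^k).\]
This Laurent series has real coefficients, and the coefficient of $\lambda^{-1}$ is
\[\E(h,f^2)-2\E(f\circ h,f)+\E(fhf,\one)=-L_f(h).\]
The integral $\int_\gamma\lambda^jd\lambda$ is real for $j\neq-1$ and equals $i\pi$ for $j=-1$. Therefore $-\pi L_f(h)\leq0$.

The first estimate in (\ref{E:Lbounds}) now follows from $L_f(\one)=2\E(f)$, and the second from the parallelogram identity for $f\mapsto L_f$.
\end{proof}

The next lemma takes the place of \cite[Corollary 8.1]{H14}. Its right hand side involves a test element of controlled energy instead of an indicator function, and this is why weak energy dominance suffices.

\begin{lemma}\label{L:tail}
For $f\in\B$ and $\alpha>0$ we have $\E((f-\alpha)^+)\leq L_f(T_1(f/\alpha))$.
\end{lemma}

\begin{proof}
Put $b=(f-\alpha)^+$, $c=(\alpha-f)^+$ and $h=T_1(f/\alpha)$. These are commuting positive elements of $\Bt$ with $bc=0$ and $bh=b$. By Theorem \ref{T:positive} and (\ref{E:disjoint}),
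\begin{align*}
L_f(h)=L_{b-c}(h)&=L_b(h)+L_c(h)-2\E(bh,c)-2\E(ch,b)\\
&\geq L_b(h)=2\E(b)-\E(b^2,h).
\end{align*}
It remains to show that $\E(b^2,h)\leq\E(b)$. Let $b_j=\theta_j(b)$, $j\geq0$, with $\theta_j$ from (\ref{E:slices}). For $i<j$ we have $\delta h-b_i\geq0$ and $(\delta h-b_i)b_j=0$. Hence $\E(b_i,b_j)\geq\delta\E(h,b_j)$ by (\ref{E:disjoint}), and
\[\E(b)\geq2\sum_{i<j}\E(b_i,b_j)\geq\E\Big(h,\sum_j2j\delta\,b_j\Big).\]
The difference $b^2-\sum_j2j\delta b_j$ is a $2\delta$-Lipschitz function of $b$, so its energy is at most $4\delta^2\E(b)$. Let $\delta\to0$.
\end{proof}

\section{Weak energy dominance and $L_2$-closability}\label{S:clos}

We begin with the proof of Theorem \ref{T:Cstar}. Its last assertion is contained in Lemma \ref{L:weak} (ii).

\begin{proof}
Suppose that the form is norm closable and $\tau$ is weakly energy dominant. For $f\in\D$ we then have $L_f(h_n)\to0$ also for sequences in $\B_\tau$ that satisfy (\ref{E:test}). Indeed, each $h_n$ is within $1/n$ of an element of $\D$ for $\|\cdot\|_\B+\|\cdot\|_2$, and $L_f$ is bounded by (\ref{E:Lbounds}).

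Let $(f_n)_n\subset\D$ be $\E$-Cauchy with $\|f_n\|_2\to0$, and fix $\alpha>0$. The elements $h_n=T_1(f_n/\alpha)\in\B_\tau$ satisfy (\ref{E:test}). By Lemma \ref{L:tail} and (\ref{E:Lbounds}),
\[\E((f_n-\alpha)^+)\leq L_{f_n}(h_n)\leq2L_{f_k}(h_n)+4\E(f_n-f_k).\]
Letting first $n$ and then $k$ tend to infinity gives $\E((f_n-\alpha)^+)\to0$. The same holds for $-f_n$. Thus the truncations
\[g_{n,\alpha}=f_n-(f_n-\alpha)^++(-f_n-\alpha)^+\in\B\]
satisfy $\|g_{n,\alpha}\|\leq\alpha$ and $\lim_n\E(f_n-g_{n,\alpha})=0$. Choose $n_1<n_2<\cdots$ with $\E(f_{n_j}-g_{n_j,1/j})<1/j$. Then $g_{n_j,1/j}\to0$ in norm, while $dg_{n_j,1/j}\to\lim_ndf_n$. By norm closability this limit is zero. So the form is closable in $L_2(\tau)$.

Conversely, suppose that the form is closable in $L_2(\tau)$. We first show norm closability, which is trivial if $\tau$ is bounded. Let $W$ be the closure of $\D$ in $L_2(\tau)$ and let $G:W\to\F$ be the $1$-resolvent of the closed form. Thus $G$ is symmetric, $\E(w,Gv)=\langle w,v-Gv\rangle$ for $w\in\F$, and $Gv$ is the unique minimizer of $\E(w)+\|w-v\|_2^2$ on $\F$. If $v=T_1(v)$, then $T_1(Gv)$ is also a minimizer, by (\ref{E:trace}) and Lemma \ref{L:weak} (ii). Hence $Gv=T_1(Gv)$.

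Let $u=(g-\varepsilon)^+$ with $g\in\D$ and $\varepsilon>0$. Then $u\in W$ and $\tau(u)\leq\varepsilon^{-1}\|g\|_2^2<\infty$. We have $0\leq\langle T_1(w),u\rangle\leq\tau(u)$ for all $w\in\D$, and by continuity for all $w\in W$. If $f\in\D$ and $\|f\|\leq1$, then $f=T_1(f)-T_1(-f)$, so
\[|\E(f,Gu)|=|\langle f,u\rangle-\langle Gf,u\rangle|\leq2\tau(u).\]
Therefore, if $\|f_n\|\to0$ and $df_n\to\xi$, then $\xi$ is orthogonal to $dGu$. The elements $u$ span a dense subspace of $W$, so the $Gu$ span a dense subspace of $\F$. It follows that $\xi=0$.

Now let $f\in\D$ and let $(h_n)_n\subset\D$ satisfy (\ref{E:test}). By (\ref{E:trace}) and (\ref{E:product}) the elements $f\circ h_n\in\B_\tau$ have bounded energy and tend to zero in $L_2(\tau)$. By Lemma \ref{L:weak} (i) both $dh_n$ and $d(f\circ h_n)$ tend to zero weakly. Hence $L_f(h_n)\to0$.
\end{proof}

Next we deduce Theorem \ref{T:clos}.

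\begin{proof}
The equivalence and the Markov property of the closure are special cases of Theorem \ref{T:Cstar}. The closure $W$ of $\D$ in $L_2(X,m)$ is stable under all $T_\alpha$, so it is a vector lattice. For $f\in\D$ and $t>0$ it contains the indicator $\one_E=\lim_nT_1(n(f-t)^+)$ of $E=\{f>t\}$. For each such $E$ the measurable sets $B$ with $\one_{B\cap E}\in W$ form a $\sigma$-algebra. It contains all sets $\{g>s\}$ with $g\in\D$ and $s>0$, so it equals $\sigma(\D)$. Thus $W=L_2(X_0,m)$.

By \cite[Definition I.4.1.2 and Proposition I.4.1.3]{BH91} the closure admits a carr\'e du champ if and only if for every $f$ in some $\F$-dense subspace of $\F\cap L_\infty$ there is $\gamma_f\in L_1$ with
\begin{equation}\label{E:cdc}
2\E(fh,f)-\E(f^2,h)=\int h\gamma_f\,dm,\qquad h\in\F\cap L_\infty,
\end{equation}
and then the same is true for every $f\in\F\cap L_\infty$. So a carr\'e du champ makes $m$ energy dominant.

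Conversely, let $m$ be energy dominant and $f\in\D$. Then (\ref{E:cdc}) holds for $h\in\D$, and by (\ref{E:Lbounds}) for $h\in\B_\tau$. Given $h\in\F\cap L_\infty$, approximate it in $\F$ by elements of $\D$ and truncate them at $\pm\|h\|_{L_\infty}$. This gives $h_n\in\B_\tau$ with $\sup_n\|h_n\|_\B<\infty$ and $h_n\to h$ in $L_2$. By (\ref{E:product}) and Lemma \ref{L:weak} (i), $dh_n\to dh$ and $d(fh_n)\to d(fh)$ weakly. Hence (\ref{E:cdc}) passes to the limit.
\end{proof}

We close the section with the proof of Corollary \ref{C:deriv}.

\begin{proof}
Let $\D$ be the self-adjoint part of the domain and $\E(f,g)=\operatorname{Re}\langle\partial f,\partial g\rangle$. For either norm, taking real and imaginary parts shows that $\partial$ is closable if and only if $(\E,\D)$ is.

Let $f\in\D$ and let $p$ be a real polynomial with $p(0)=0$. The Leibniz rule gives $\partial p(f)=\tilde p(l,r)\partial f$, where $\tilde p(s,t)=(p(s)-p(t))/(s-t)$ and $l,r$ are the commuting self-adjoint operators of left and right multiplication by $f$. Hence $\E(p(f))\leq\E(f)$ if $|p'|\leq1$ on $[-\|f\|,\|f\|]$. On any compact interval containing $0$ the function $T_1$ is a uniform limit of polynomials with $p(0)=0$ and $|p'|\leq1$ there. So the form is Markovian.

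The Leibniz rule also gives $L_f(h)=\langle h\,\partial f+(\partial f)h,\partial f\rangle$. Norm bounded sequences with $\|h_n\|_2\to0$ tend to zero $\sigma$-strongly, so $L_f(h_n)\to0$ by normality. Now Theorem \ref{T:Cstar} applies.
\end{proof}

\section{Pointwise closability and the existence of reference measures}\label{S:Daniell}

In this section we prove Theorem \ref{T:Daniell}. By dominated convergence (i) implies (ii), and clearly (ii) implies (iii). The following lemma holds on any set $X$.

\begin{lemma}
If the unit contraction operates, then (iii) implies (ii).
\end{lemma}

\begin{proof}
The space $\D$ is a lattice, and $\E(f^+,f^-)\leq0$ as in the proof of Lemma \ref{L:contr}. Hence $\E(|f|)\leq\E(f)$, and
\begin{equation}\label{E:submod}
\E(f\wedge g)+\E(f\vee g)=\tfrac12\E(f+g)+\tfrac12\E(|f-g|)\leq\E(f)+\E(g).
\end{equation}
Let $f_n\to0$ pointwise and $df_n\to\xi$. We must show that $\xi=0$. Along a subsequence $df_n^\pm$ converge weakly to some $\xi_\pm$, and $\xi=\xi_+-\xi_-$. Passing to block averages of $f_n^+$ or $f_n^-$, we may therefore assume that $f_n\geq0$.

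Given $\varepsilon>0$, pass to a subsequence with $\E(f_k-f_n)\leq2^{-k}\varepsilon$ for $n\geq k$. The functions $g_n=f_1\wedge\dots\wedge f_n$ decrease to zero, and by (\ref{E:submod})
\[\E(g_n-f_n)=\E\big(\min_{k\leq n}(f_k-f_n)\big)\leq\sum_{k\leq n}\E(f_k-f_n)\leq\varepsilon.\]
So $(dg_n)_n$ has a weak limit point $\eta$ with $\|\eta-\xi\|_H^2\leq\varepsilon$. Block averages of $(g_n)_n$ still decrease to zero, so (iii) gives $\eta=0$. Since $\varepsilon$ was arbitrary, $\xi=0$.
\end{proof}

From now on we assume (ii). Then the form is sup-norm-closable. We regard $\Bt$ as an algebra of bounded continuous functions on the Souslin space $\widetilde X$ obtained by adding an isolated point to $X$. The form $(\E,\Bt)$ is again pointwise closable, because $\D$ is $\|\cdot\|_\B$-dense in $\B$ and $f+c\one$ takes the value $c$ at the added point. Block averages show that for $f_n\in\Bt$,
\begin{equation}\label{E:pointweak}
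\sup_n\|f_n\|_\B<\infty\ \text{ and }\ f_n\to0\text{ pointwise}\qquad\text{imply}\qquad df_n\to0\text{ weakly}.
\end{equation}
We first show that the form is automatically separable.

\begin{lemma}\label{L:separable}
There is a countable set $\D_0\subset\Bt$ such that for every $f\in\Bt$ there is a uniformly bounded sequence $(f_n)_n\subset\D_0$ with $f_n\to f$ pointwise and $\E(f_n-f)\to0$.
\end{lemma}

\begin{proof}
Write $\widetilde X$ as a continuous image of a Polish space, and let $\mathcal{U}$ consist of $\widetilde X$ and the images of the members of a countable base. Every open subset of $\widetilde X$ is a union of members of $\mathcal{U}$. Consider the countably many conditions ``$g(U)\subset I$'' on $g\in\Bt$, where $U\in\mathcal{U}$ and $I$ is a bounded open interval with rational endpoints. For each finite set of conditions that can be met, choose a minimizing sequence for $\E$ among the functions meeting them. Let $\D_0$ be the set of all chosen functions.

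Given $f$, list the conditions that it meets, beginning with one for which $U=\widetilde X$. Choose $f_n\in\D_0$ that meets the first $n$ of them and has $\E(f_n)\leq\E(f)+1/n$. The sequence is uniformly bounded, and it converges to $f$ pointwise because $f$ is continuous. By (\ref{E:pointweak}) we have $df_n\to df$ weakly. As $\limsup_n\|df_n\|_H\leq\|df\|_H$, the convergence is strong.
\end{proof}

Write $\D_0=\{e_1,e_2,\dots\}$ and $\iota=(e_j)_j:\widetilde X\to\R^{\N}$. The set $S=\iota(\widetilde X)$ is analytic, and its closure $\Delta$ is a compact metrizable space. Put
\[\CC=\{g\in C(\Delta):g\circ\iota\in\Bt\},\qquad\E(g)=\E(g\circ\iota),\]
where $\circ$ now denotes composition. The algebra $\CC$ contains the constants and the coordinate functions $\pi_j$, so it is dense in $C(\Delta)$. The form $(\E,\CC)$ is sup-norm-closable, and normal contractions operate on it.

By Theorem \ref{T:positive} each $L_g$, $g\in\CC$, is given by a Borel measure $\Gamma(g)$ on $\Delta$ of mass $2\E(g)$. Summing suitable multiples of the $\Gamma(\pi_j)$ and of point masses, we obtain a finite measure $\mu$ of full support with $\Gamma(\pi_j)\ll\mu$ for all $j$. If $\mu(B)=0$, then $\Gamma(g)(B)\leq4\inf_j\E(g-\pi_j)=0$ by (\ref{E:Lbounds}) and Lemma \ref{L:separable}. So $\mu$ is energy dominant. By Theorem \ref{T:clos} the closure of $(\E,\CC)$ in $L_2(\Delta,\mu)$ is a regular Dirichlet form. In the rest of this section $\F$ denotes its domain, a separable Hilbert space for $\E_1(u)=\E(u)+\int u^2d\mu$.

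The measure $\mu$ need not be carried by $S$, and we replace it with the help of the capacity $\cpct$ of $(\E,\F)$. As usual, q.e.\ means outside a set of zero capacity. We use the following facts from \cite[Sections 2.1, 2.2 and A.1]{FOT}.
\begin{enumerate}
\item[(a)] Every $u\in\F$ has a quasi-continuous Borel version $\tilde u$, unique q.e. If $u_n\to u$ in $\F$, then $\tilde u_n\to\tilde u$ q.e.\ along a subsequence.
\item[(b)] A set of zero capacity has open neighborhoods of arbitrarily small capacity. An analytic set of positive capacity contains a compact set of positive capacity (Choquet's theorem).
\item[(c)] A compact set of positive capacity carries a nonzero finite measure that charges no set of zero capacity, namely its equilibrium measure.
\item[(d)] For compact $K$ we have $\cpct(K)=\inf\{\E_1(g):g\in\CC,\ g\geq1\text{ on }K\}$.
\end{enumerate}
Fact (d) is \cite[Lemma 2.2.7]{FOT}. It applies because $\CC$, being a dense unital subalgebra stable under normal contractions, is a special standard core.

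\begin{lemma}\label{L:thick}
If $u\in\F$ and $\tilde u=0$ q.e.\ on $S$, then $\E(u)=0$.
\end{lemma}

\begin{proof}
By truncation, lower semicontinuity and scaling we may assume that $|u|\leq1$. Approximate $u$ in $\F$ and q.e.\ by elements of $\CC$, and truncate them at $\pm1$. We obtain $f_n\in\CC$ with $|f_n|\leq1$ and a set $N$ of zero capacity such that $f_n\to u$ weakly in $\F$ and $f_n\to0$ on $S\setminus N$.

Let $0<\varepsilon<1$. Choose an open set $O\supset N$ with $\cpct(O)<\varepsilon$, and compact sets $K_n$ increasing to $O$. By (d) and the unit contraction there are $g_n\in\CC$ with $0\leq g_n\leq1$, $g_n=1$ on $K_n$ and $\E_1(g_n)<\varepsilon$. By (\ref{E:product}) the energies $\E(f_ng_n)$ are bounded by a constant $M$ that depends neither on $n$ nor on $\varepsilon$. The functions $f_n-f_ng_n$ tend to zero at \emph{every} point of $S$. Hence (\ref{E:pointweak}) gives
\[\lim_n\E(f_ng_n,u)=\lim_n\E(f_n,u)=\E(u).\]
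For a sufficiently large $n$ the function $w_\varepsilon=f_ng_n$ therefore satisfies
\[\E(w_\varepsilon)\leq M,\qquad\int w_\varepsilon^2\,d\mu<\varepsilon,\qquad|\E(w_\varepsilon,u)-\E(u)|<\varepsilon.\]
The first two properties show that $w_\varepsilon\to0$ weakly in $\F$ as $\varepsilon\to0$. The third then gives $\E(u)=0$.
\end{proof}

Let $\mathcal{M}$ be the set of finite Borel measures on $\Delta$ that are carried by a $\sigma$-compact subset of $S$ and charge no set of zero capacity.

\begin{lemma}\label{L:nu}
There is $\nu\in\mathcal{M}$ such that every $u\in\F$ with $\tilde u=0$ $\nu$-a.e.\ satisfies $\tilde u=0$ q.e.\ on $S$.
\end{lemma}

\begin{proof}
For $\rho\in\mathcal{M}$ the subspace $\F_\rho=\{u\in\F:\tilde u=0\ \rho\text{-a.e.}\}$ is closed by (a). Since $\F$ is separable, the intersection of all $\F_\rho$ equals that of countably many $\F_{\rho_n}$. It thus equals $\F_\nu$, where $\nu=\sum_n2^{-n}(1+\rho_n(\Delta))^{-1}\rho_n\in\mathcal{M}$.

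Let $u\in\F_\nu$. If the analytic set $S\cap\{\tilde u\neq0\}$ had positive capacity, then by (b) and (c) it would carry a nonzero $\rho\in\mathcal{M}$. This contradicts $u\in\F_\rho$.
\end{proof}

We can now show that (ii) implies (i), which completes the proof of Theorem \ref{T:Daniell}.

\begin{proof}
Let $(h_n)_n\subset\CC$ be bounded in supremum norm and energy, with $h_n\to0$ in $L_2(\Delta,\nu)$. The sequence is bounded in $\F$. If $u$ is a weak limit point, then suitable block averages tend to $u$ in $\F$ and to zero in $L_2(\Delta,\nu)$. By (a) we get $\tilde u=0$ $\nu$-a.e., so $\E(u)=0$ by Lemmas \ref{L:nu} and \ref{L:thick}. It follows that $\E(h_n,v)\to0$ for all $v\in\CC$.

For $g\in\CC$ the same argument applies to $(gh_n)_n$, by (\ref{E:product}). Hence $L_g(h_n)\to0$, and $\nu$ is weakly energy dominant. By Theorem \ref{T:clos} the form $(\E,\CC)$ is closable in $L_2(\Delta,\nu)$.

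Under a Borel surjection between Souslin spaces every finite Borel measure on the target is the image of a finite Borel measure, \cite[Theorem 9.1.5]{Bog}. So $\nu$ is the image under $\iota$ of a finite Borel measure $m$ on $\widetilde X$, and $\E$ is closable in $L_2(\widetilde X,m)$ on $\{g\circ\iota:g\in\CC\}$. This space contains $\D_0$. By Lemma \ref{L:separable} and dominated convergence it is dense in $\Bt$ for $\|\cdot\|_2+\E^{1/2}$. Hence $(\E,\Bt)$ is closable in $L_2(\widetilde X,m)$. The members of $\D$ vanish at the added point, so $(\E,\D)$ is closable in $L_2(X,m|_X)$. Adding a point mass and normalizing preserves closability and yields a probability measure.
\end{proof}

\section{Pointwise closable forms without reference measure}\label{S:examples}

We prove the three parts of Theorem \ref{T:sharp}. A set $Z\subset\R$ is \emph{universally null} if every finite Borel measure on $Z$ that vanishes on points is zero. Countable unions of such sets are universally null. Grzegorek \cite{Grz} proved, without additional set theoretic axioms, that some universally null set has the same cardinality as some set of positive outer Lebesgue measure. See also \cite[\S439]{Fre}, where graphs of the kind used below appear.

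\begin{proof}[Proof of (i)]
Taking the union of the rational translates of the second set, we obtain $Y\subset[0,1]$ of outer measure one and a bijection $\phi$ from $Y$ onto a universally null set $Z$. Put
\[X=\{(y,\phi(y)+r):y\in Y,\ r\in\mathbb{Q}\}\cap[0,1]^2.\]
For each $y\in Y$ this set is dense in the segment $\{y\}\times[0,1]$, so it is dense in the square.

Let $(f_n)_n$ be a uniformly bounded $\E$-Cauchy sequence of Lipschitz functions that tends to zero on $X$. Pass to a subsequence with $\sum_n\E(f_{n+1}-f_n)^{1/2}<\infty$. Then $\sup_n\int_0^1|\partial_2f_n(y,t)|^2dt<\infty$ for almost every $y$, and for these $y$ the functions $f_n(y,\cdot)$ are equicontinuous. The Borel set of all $y$ for which $f_n(y,\cdot)\to0$ uniformly therefore contains $Y$ up to a null set, so it has measure one. Hence $f_n\to0$ in $L_2([0,1]^2,dx)$, and $\E(f_n)\to0$ because the gradient is closable there. Thus the form is pointwise closable.

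The second projection maps $X$ into the universally null set $Z+\mathbb{Q}$ and has countable fibers. So a finite Borel measure on $X$ that vanishes on points is zero. Consequently any finite Borel measure $m$ on $X$ is carried by a countable set $\{p_1,p_2,\dots\}$. Points of the plane have zero capacity, so there are Lipschitz functions $0\leq\eta_n\leq1$ that vanish at $p_1,\dots,p_n$ and tend to $1$ in $H^1((0,1)^2)$. The functions $x_1\eta_n$ are $\E$-Cauchy and tend to zero in $L_2(X,m)$, but their energies tend to $1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\D$ consist of the bounded Borel functions $f$ on $[0,1]$ that agree with a Lipschitz function $\bar f$ outside a meager set. By Baire's theorem $\bar f$ is unique. Put $\E(f)=\int_0^1(\bar f')^2dx$. The unit contraction operates.

If $(f_n)_n$ is $\E$-Cauchy and tends to zero pointwise, then the equicontinuous functions $\bar f_n$ tend to zero on a dense set. They therefore tend to zero uniformly, and $\E(f_n)\to0$.

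On the other hand, a finite Borel measure $m$ vanishes on some countable dense set, and by outer regularity on some dense $G_\delta$-set $B$. The function $f(x)=x\one_B(x)$ belongs to $\D$, vanishes $m$-a.e.\ and has energy $1$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $X$ be the ideal $\mathrm{Fin}\times\mathrm{Fin}$, that is, the family of sets $B\subset\N^2$ whose column $B_i=\{j:(i,j)\in B\}$ is finite for all but finitely many $i$. It is a Borel subset of $\{0,1\}^{\N^2}$. For finitely supported $a:\N^2\to\R$ put
\[f_a(B)=\sum_{s\in B}a(s)\qquad\text{and}\qquad\E(f_a)=\Big(\sum_{s\in\N^2}a(s)\Big)^2.\]
Since $X$ contains the singletons, $f_a$ determines $a$. This defines a form on a subspace of $C_b(X)$.

Let $(f_{a_n})_n$ be $\E$-Cauchy and tend to zero pointwise. If $B\in X$, then all subsets of $B$ belong to $X$, so Schur's lemma gives $\|a_n\one_B\|_{\ell_1}\to0$. Apply this to $C_i=\{1,\dots,i\}\times\N$ to choose $n_1<n_2<\cdots$ with $\|a_{n_i}\one_{C_i}\|_{\ell_1}<1/i$. The set $B=\bigcup_i(\supp a_{n_i}\setminus C_i)$ has finite columns, so it belongs to $X$. Hence
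\[\|a_{n_i}\|_{\ell_1}\leq1/i+\|a_{n_i}\one_B\|_{\ell_1}\to0.\]
Thus $\E(f_{a_n})\to0$, and the form is pointwise closable.

Let $m$ be a finite Borel measure on $X$ and put $u_{ij}(B)=\one_B(i,j)$. By Fatou's lemma
\[\limsup_j\int u_{ij}^2\,dm\leq m(\{B:B_i\text{ is infinite}\}),\]
and the right hand side tends to zero as $i\to\infty$. So $u_{i,j(i)}\to0$ in $L_2(X,m)$ for suitable $j(i)$. But all $u_{ij}$ have energy $1$, and all their differences have energy $0$.
\end{proof}

\end{document}
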